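# Global well-posedness of the compressible Navier–Stokes–Poisson system for all p < ∞, with low frequencies in BMO⁻¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shou and Song proved small-data global well-posedness of the compressible Navier–Stokes–Poisson system in critical $L^p$ Besov spaces for $p<2d$, a range regarded as sharp. We show that the restriction disappears when the momentum is prescribed instead of the velocity: the problem is globally well posed in Hadamard's sense for arbitrarily large finite $p$. Moreover, the low frequencies of the momentum and electric field need only be small in $BMO^{-1}$, and the high frequencies need only be small uniformly locally. For $d\ge3$, norm inflation occurs at $p=\infty$, and also when $BMO^{-1}$ is replaced by $\dot B^{-1}_{\infty,r}$ with $r>2$.

## 1. Introduction

Let $d\ge2$. We consider on $\mathbb R^d$ the system

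$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\operatorname{div}\mathbb S(\rho,\nabla u)+\rho E,\\
\operatorname{div}E=\rho-1,\qquad \operatorname{curl}E=0,
\end{cases}\tag{1.1}
$$

where $\mathbb S(\rho,G)=\mu_1(\rho)(G+G^T)+\mu_2(\rho)(\operatorname{tr}G)I$. The functions $P,\mu_1,\mu_2$ are smooth on $(0,\infty)$, and

$$\mu:=\mu_1(1)>0,\qquad \nu:=2\mu_1(1)+\mu_2(1)>0,\qquad P'(1)=1 .$$

Any positive background density, sound speed and repulsive coupling constant reduce to this case by rescaling. We write $a=\rho-1$ and $m=\rho u$.

### 1.1. Previous results

Hao and Li [9] constructed global small solutions in critical $L^2$ Besov spaces for $d\ge3$. Chikami and Danchin [4] treated $d\geq 2$ and allowed $L^p$ high frequencies, with $p\le\min\{4,2d/(d-2)\}$ ($p<4$ if $d=2$) and $L^2$ low frequencies. The best result I know is the following.

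**Theorem (Shou–Song [14, Theorem 1.1]).** *Let $1\le p<2d$. If*

$$\|a_0\|_{\dot B^{d/p-2}_{p,1}\cap\dot B^{d/p}_{p,1}}+\|u_0\|_{\dot B^{d/p-1}_{p,1}}$$

*is small, then (1.1) has a unique global solution which stays bounded in these spaces and satisfies $a,\nabla u\in L^1(\mathbb R_+;\dot B^{d/p}_{p,1})$.*

The same barrier appears without the Poisson term. The local theory [5, 6] and the three-dimensional global theory [7] reach $p<2d$. In the variables $(a,u)$, that system is ill posed for $p\geq 2d$ [3, 11].

### 1.2. Main results

Fix $d<p<\infty$ and put $s=d/p\in(0,1)$. Let $r_0=1/(2\sqrt\nu)$. Let $\chi$ be smooth, radial and radially nonincreasing, with $\chi=1$ for $|\xi|\le r_0$ and $\chi=0$ for $|\xi|\ge2r_0$. Set

$$L=\chi(D),\qquad H=I-L,\qquad \dot\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D),$$

and let $\Delta_0=L$ and $\Delta_j=\dot\Delta_j$ for $j\ge1$.

Throughout, $Y$ denotes either $L^p$ or the uniformly local space $L^p_{\rm ul}$, whose norm is $\sup_x\|f\|_{L^p(B(x,1))}$. For a time interval $I$, define

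$$\|f\|_{B^\sigma_Y}=\sum_{j\ge0}2^{j\sigma}\|\Delta_jf\|_Y,\qquad \mathcal E_Y(I)=L^1(I;B^{s+1}_Y)\cap L^2(I;B^s_Y).$$

**When the subscript $Y$ is omitted, $Y=L^p_{\rm ul}$.**

The space $BMO^{-1}$ consists of the distributions $\operatorname{div}F$ with $F\in BMO$, normed by $\inf\|F\|_{BMO}$. Our data space $\mathcal D_p$ consists of the pairs $(E,m)$ with $\operatorname{curl}E=0$ and

$$\|(E,m)\|_{\mathcal D_p}=\|(E,m)\|_{BMO^{-1}}+\|\operatorname{div}E\|_{B^s}+\|m\|_{B^{s-1}}<\infty .$$

A *solution on $[0,T]$* is a distributional solution of (1.1) such that

$$\inf\rho>0,\qquad u\in\mathcal E(0,T),\qquad (E,m)\in C([0,T];\mathcal D_p),$$

where $m=\rho u$ for almost every $t$. Its datum is $(E,m)(0)$.

**Theorem 1.** *Let $d\ge2$ and $d<p<\infty$. There are $\varepsilon_0,C>0$ with the following property. If $\varepsilon:=\|(E_0,m_0)\|_{\mathcal D_p}\le\varepsilon_0$, then (1.1) has a global solution with this datum, and it is the only solution on any interval $[0,T]$. For all $t\ge0$,*

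$$\|(E,m)(t)\|_{\mathcal D_p}\le C\varepsilon,\tag{1.2}$$

$$\|E(t)\|_\infty+\|u\|_{L^2(t,t+1;L^\infty)}\le \frac{C\varepsilon}{\sqrt{1+t}},\qquad 
\|a(t)\|_{B^s}+\|\nabla u\|_{L^1(t,t+1;B^s)}\le \frac{C\varepsilon}{1+t}.\tag{1.3}$$

*For every $T<\infty$, the map $(E_0,m_0)\mapsto((E,m),u)$ is continuous from this ball of $\mathcal D_p$ into $C([0,T];\mathcal D_p)\times\mathcal E(0,T)$.*

**Theorem 2.** *After decreasing $\varepsilon_0$, the following also holds. Suppose that*

$$\mathcal I:=\|a_0\|_{\dot B^{d/p-2}_{p,1}\cap\dot B^{d/p}_{p,1}}+\|m_0\|_{\dot B^{d/p-1}_{p,1}}$$

*is finite, not necessarily small. Then $(a,m)$ is continuous in time with values in these spaces, and*

$$\sup_{t\ge0}\Big(\|a(t)\|_{\dot B^{d/p-2}_{p,1}\cap\dot B^{d/p}_{p,1}}+\|m(t)\|_{\dot B^{d/p-1}_{p,1}}\Big)+\int_0^\infty\|(a,\nabla u)\|_{\dot B^{d/p}_{p,1}}\,dt\le C\mathcal I.\tag{1.4}$$

**Theorem 3 (sharpness).** *Let $d\ge3$, $\delta>0$ and $2<r\le\infty$. Each of the following holds for some smooth, global, spatially periodic solution of (1.1) with $\rho\equiv1$ and $E\equiv0$.*

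1. *$\|m(0)\|_{\dot B^{-1}_{\infty,1}}\le\delta$, and $\|m(t)\|_{B^{-1}_{\infty,1}}\ge1/\delta$ for some $t\in(0,\delta)$.*
2. *$\|m(0)\|_{\dot B^{-1}_{\infty,r}}+\|m(0)\|_\infty\le\delta$, and $\|m(t)\|_{\dot B^{-1}_{\infty,\infty}}\ge1/\delta$ for some $t>0$.*

Thus, for $d\geq3$, (1.2) and (1.4) fail at $p=\infty$, and (1.2) fails if $BMO^{-1}$ is replaced by $\dot B^{-1}_{\infty,r}$ with $r>2$. I do not prove sharpness for $d=2$.

### 1.3. What is new

**The range of $p$.** Since $\dot B^{d/p}_{p,1}\subset L^\infty$, the choice $E_0=\nabla\Delta^{-1}a_0$ gives $\varepsilon\lesssim\mathcal I$. So smallness of $\mathcal I$ suffices for every $p\in(d,\infty)$.

For $q<2d$, functions in $\dot B^{d/q}_{q,1}$ are multipliers of $\dot B^{d/q-1}_{q,1}$. Hence the hypothesis of [14] with exponent $q$ makes $\mathcal I$ small for every $p>\max\{q,d\}$, and all the data classes of [14] are covered.

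For $p\ge2d$ that product law fails, and we do not assert that $u$ is bounded in $\dot B^{d/p-1}_{p,1}$. There is therefore no conflict with [3, 11].

**The low frequencies.** They may lie in $BMO^{-1}$, which contains $\dot B^{d/q-1}_{q,\infty}$ for every $q<\infty$ [13].

For example, let $d=2$ and $E_0=\frac1{2\pi}\nabla\log|\cdot|*a_0$. Then $\|E_0\|_{BMO^{-1}}\lesssim\|a_0\|_{L^1}$, so Theorem 1 allows *nonzero total charge*. Such data lie in none of the spaces of [4, 14], because $2^{-2j}\dot\Delta_ja_0(0)\to c\int a_0\ne0$ as $j\to-\infty$.

**No decay at infinity is needed.** For instance, $E_0=\nabla\phi_0$ and $m_0=\operatorname{div}F_0$ are admissible whenever $(\phi_0,F_0)$ is small in $C_b^3\times C_b^1$.

### 1.4. Method and credits

The local theory uses Lagrangian coordinates, following Danchin [5]. Two facts remove the condition $p<2d$. First, the equation $\partial_t(\rho_0v)-\mathcal Av=f$, with $\mathcal A$ the Lamé operator, can be solved without multiplying a distribution of negative regularity by $\rho_0$. Second, the momentum transforms by push-forward, which is bounded on $B^{s-1}$ for every $s\in(0,1)$. The resolvent argument for the first fact is in the tradition of Da Prato and Grisvard. See Xu [16] for maximal $L^1$ regularity with rough densities.

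At low frequencies we use the momentum formulation, as in [7, 10, 14]. We also use the observation of Shou and Song that Klein–Gordon oscillations are compatible with heat-kernel scaling. We combine these with the method of Koch and Tataru [13], in the energy form of [12].

Theorem 3 adapts the mechanisms of [2, 15, 17] to a family of exact solutions.

## 2. Function spaces and changes of variables

Both choices of $Y$ satisfy $\|k*f\|_Y\le\|k\|_1\|f\|_Y$. The usual proofs of the following facts (see [1, Chapter 2]) use only this inequality and translation invariance.

- Bernstein's inequalities for derivatives and the dyadic multiplier bounds hold in $Y$.
- $Y\subset B^{s-1}_Y$, and $\|f\|_{B^{\sigma+1}_Y}\approx\|(f,\nabla f)\|_{B^\sigma_Y}$.
- $B^s_Y=(Y,W^1_Y)_{s,1}$, where $W^1_Y=\{f:f,\nabla f\in Y\}$, and

$$\|f\|_{B^s_Y}\approx\|f\|_Y+\sum_{j\ge0}2^{js}\sup_{|y|\le2^{-j}}\|f(\cdot+y)-f\|_Y.\tag{2.1}$$

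Functions with compact spectrum are dense in $B^\sigma_Y$.

**Lemma 2.1.** *We have $B^s_Y\subset B^s\subset L^\infty$, and*

$$\|\phi g\|_Y\lesssim\|\phi\|_{L^p_{\rm ul}}\|g\|_{B^s_Y},\qquad \|\phi g\|_{B^s_Y}\lesssim\|\phi\|_{B^s}\|g\|_{B^s_Y}.\tag{2.2}$$

*If $F$ is smooth near $0$ and $g_1,g_2$ are small in $B^s$, then*

$$\|F(g_1)-F(g_2)\|_{B^s_Y}\lesssim\big(|F'(0)|+\|(g_1,g_2)\|_{B^s}\big)\|g_1-g_2\|_{B^s_Y}.\tag{2.3}$$

*Proof.* Write $\Delta_jg=k_j*\Delta_jg$, where $k_j=2^{jd}k(2^j\cdot)$ and $k$ is an even Schwartz function. For $j\ge0$,

$$|\Delta_jg|^p\lesssim|k_j|*|\Delta_jg|^p,\qquad \big\||k_j|*|\phi|^p\big\|_\infty\lesssim2^{jd}\|\phi\|_{L^p_{\rm ul}}^p .$$

Hence $\|\Delta_jg\|_\infty\lesssim2^{js}\|\Delta_jg\|_{L^p_{\rm ul}}$. By Fubini's theorem, also $\|\phi\Delta_jg\|_p\lesssim2^{js}\|\phi\|_{L^p_{\rm ul}}\|\Delta_jg\|_p$. Summing in $j$ gives the embedding and the first inequality in (2.2).

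The second follows from the first, (2.1), and the product rule for differences. For (2.3), use the mean value formula, (2.2), and the bound $\|F'(g)-F'(0)\|_{B^s}\lesssim\|g\|_{B^s}$ given by (2.1). ∎

In particular, $B^s$ is an algebra containing the constants. On functions with spectrum in a fixed ball, the $L^p_{\rm ul}$ and $L^\infty$ norms are equivalent.

Fix a small $\delta_0>0$. Call $X=\mathrm{id}+\eta$ *admissible* if $\|\eta\|_{B^{s+1}}\le\delta_0$. Such a map is a $C^1$ diffeomorphism. With the convention $(\nabla X)_{ik}=\partial_kX_i$, put

$$A=(\nabla X)^{-1},\qquad J=\det\nabla X,\qquad \langle X_\#g,\varphi\rangle=\langle g,\varphi\circ X\rangle .$$

The push-forward $X_\#$ is defined on distributions of order at most one. For functions, $X_\#g=(g/J)\circ X^{-1}$.

**Lemma 2.2.** *Uniformly over admissible $X$, the maps $g\mapsto g\circ X^{\pm1}$ are bounded on $Y$, $B^s_Y$ and $B^{s+1}_Y$, and $X_\#$ is bounded on $B^s_Y$ and $B^{s-1}_Y$. On these Besov spaces the operations are jointly continuous in $(\eta,g)$. Moreover,*

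$$\|X_{1\#}g-X_{2\#}g\|_{B^{s-1}_Y}\lesssim\|\eta_1-\eta_2\|_{B^s}\|g\|_{B^s_Y},\tag{2.4}$$

$$\|g\circ X_1^{\pm1}-g\circ X_2^{\pm1}\|_{B^s_Y}\lesssim\|\eta_1-\eta_2\|_{B^s}\|\nabla g\|_{B^s_Y},\tag{2.5}$$

$$\|g\circ X^{-1}-g\|_{B^{s+1}_Y}\lesssim\|\eta\|_{B^{s+1}}\|\nabla g\|_{B^{s+1}_Y}.\tag{2.6}$$

*Proof.* Composition with any bi-Lipschitz map is bounded on $Y$ and $W^1_Y$, hence on $B^s_Y$. The bounds on $B^{s+1}_Y$ follow from Lemma 2.1 and

$$\nabla(g\circ X)=(\nabla g\circ X)\nabla X,\qquad \nabla(g\circ X^{-1})=(\nabla g\,A)\circ X^{-1}.\tag{2.7}$$

Lemma 2.1 also gives the bound for $X_\#$ on $B^s_Y$.

For scalar $g\in B^{s-1}_Y$, write $g=g_0+\operatorname{div}G$ with $g_0=(1-\Delta)^{-1}g$ and $G=-\nabla g_0$. Both belong to $B^s_Y$. By the definition of $X_\#$,

$$X_\#g=X_\#g_0+\operatorname{div}X_\#(\nabla X\,G).$$

This proves the bound on $B^{s-1}_Y$.

Let $X^\theta=\theta X_1+(1-\theta)X_2$. Differentiating in $\theta$ gives

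$$X_{1\#}g-X_{2\#}g=-\operatorname{div}\int_0^1X^\theta_\#\big(g(\eta_1-\eta_2)\big)d\theta,$$

$$g\circ X_1-g\circ X_2=\int_0^1(\nabla g\circ X^\theta)(\eta_1-\eta_2)\,d\theta .$$

These prove (2.4), and (2.5) with the plus sign. For the minus sign, put $\psi=g\circ X_2^{-1}$ and use

$$g\circ X_1^{-1}-g\circ X_2^{-1}=(\psi\circ X_2-\psi\circ X_1)\circ X_1^{-1}.$$

Estimate (2.6) follows from (2.5), applied to $g$ and $\nabla g$, and from (2.7). Joint continuity follows from (2.4) and (2.5) by density, and in $B^{s+1}_Y$ from (2.7). ∎

**Lemma 2.3.** *Let $u\in\mathcal E_Y(0,T)$ with $\|u\|_{L^1B^{s+1}}$ sufficiently small. Then its flow $X(t)$ is admissible, and $v=u\circ X$ satisfies $\|v\|_{\mathcal E_Y}\approx\|u\|_{\mathcal E_Y}$.*

*Proof.* Since $u$ is small in $L^1C^1_b$, the flow is $C^1$ and bi-Lipschitz with constants at most $2$. Thus $\nabla u\circ X$ is small in $L^1B^s$. (Measurability follows by approximating $u$ with functions of compact spectrum.)

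Solving $\partial_t\nabla X=(\nabla u\circ X)\nabla X$ in the algebra $B^s$ gives $\|X(t)-\mathrm{id}\|_{B^{s+1}}\lesssim\|u\|_{L^1B^{s+1}}$. Now apply Lemma 2.2. ∎

## 3. The Lamé system with prescribed momentum

Let $\mathcal A=\mu\Delta+(\nu-\mu)\nabla\operatorname{div}$. The function

$$z(t)=e^{t\mathcal A}m_0+\int_0^te^{(t-\tau)\mathcal A}f(\tau)\,d\tau\tag{3.1}$$

satisfies the standard estimate

$$\|z\|_{\mathcal E_Y(0,T)}+\|z\|_{L^\infty B^{s-1}_Y}\le C_T\big(\|m_0\|_{B^{s-1}_Y}+\|f\|_{L^1B^{s-1}_Y}\big).\tag{3.2}$$

Indeed, $e^{t\mathcal A}$ has norm $O(e^{-c4^jt})$ on the $j$th block for $j\ge1$, and norm at most $C_T$ on the block $j=0$. All constants $C_T$ are taken nondecreasing in $T$.

**Proposition 3.1.** *Let $\rho_0=1+a_0$ with $\|a_0\|_{B^s}$ sufficiently small. For $m_0\in B^{s-1}$ and $f\in L^1(0,T;B^{s-1})$, there is a unique $v\in\mathcal E(0,T)$ such that, for almost every $t$,*

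$$\rho_0v(t)=w(t):=m_0+\int_0^t(\mathcal Av+f)\,d\tau .\tag{3.3}$$

*The solution operator depends Lipschitz continuously on $a_0\in B^s$. With $z$ as in (3.1),*

$$\|v-z\|_{\mathcal E_Y}+\|w-z\|_{L^\infty B^{s-1}_Y}\le C_T\|a_0\|_{B^s_Y}\big(\|m_0\|_{B^{s-1}}+\|f\|_{L^1B^{s-1}}\big).\tag{3.4}$$

*Proof.* By Duhamel's formula and Minkowski's inequality, it suffices to treat $f=0$.

*Resolvent bounds.* Let $R_\lambda=(\lambda-\mathcal A)^{-1}$ for $|\arg\lambda|\le2\pi/3$ and $|\lambda|\ge1/2$. Its symbol is smooth, and its derivatives of order $k$ are $O\big((|\lambda|+|\xi|^2)^{-1}(1+|\xi|)^{-k}\big)$. Hence

$$\|\Delta_jR_\lambda g\|_Y\lesssim(|\lambda|+4^j)^{-1}\|\Delta_jg\|_Y .$$

Summing in $j$ gives

$$\|\lambda R_\lambda g\|_{B^\sigma_Y}\lesssim|\lambda|^{\sigma/2}\|g\|_Y\qquad(0<\sigma<2).\tag{3.5}$$

For $|\lambda|=1$, the same dyadic bounds show that the kernel of $\lambda R_\lambda$ is bounded in $L^1$. By scaling, this holds for all the $\lambda$ considered.

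*Construction.* Since $\|a_0\|_\infty$ is small, a Neumann series in $L^p_{\rm ul}$ defines

$$v_\lambda=(I+\lambda R_\lambda a_0)^{-1}R_\lambda m_0 .$$

It is holomorphic in $\lambda$, solves $(\lambda\rho_0-\mathcal A)v_\lambda=m_0$, and satisfies

$$\|v_\lambda\|_{L^p_{\rm ul}}\lesssim\sum_{j\ge0}\frac{\|\Delta_jm_0\|_{L^p_{\rm ul}}}{|\lambda|+4^j}\lesssim|\lambda|^{-(1+s)/2}\|m_0\|_{B^{s-1}}.\tag{3.6}$$

Let $\Gamma=\{1+re^{\pm2\pi i/3}:r\ge0\}$, oriented upwards, and set

$$v(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}v_\lambda\,d\lambda .$$

Closing the contour to the right and using (3.6), we find $\int_\Gamma\lambda^{-1}v_\lambda\,d\lambda=0$. Therefore

$$\rho_0v(t)-\mathcal A\int_0^tv\,d\tau=\frac1{2\pi i}\int_\Gamma\frac{e^{\lambda t}}\lambda(\lambda\rho_0-\mathcal A)v_\lambda\,d\lambda=m_0 .$$

*Estimates.* Since $v_\lambda-R_\lambda m_0=-\lambda R_\lambda(a_0v_\lambda)$,

$$v(t)-z(t)=-\frac1{2\pi i}\int_\Gamma e^{\lambda t}\lambda R_\lambda(a_0v_\lambda)\,d\lambda .$$

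On $\Gamma$ we have $\|e^{\lambda t}\|_{L^k(0,T)}\le C_T|\lambda|^{-1/k}$. Take $(k,\sigma)=(1,s+1)$ or $(2,s)$. In both cases $\sigma/2-1/k=(s-1)/2\in(-1,0)$. By (3.5), (2.2) and (3.6),

$$
\begin{aligned}
\|v-z\|_{L^kB^\sigma_Y}&\le C_T\|a_0\|_{B^s_Y}\sum_j\|\Delta_jm_0\|_{L^p_{\rm ul}}\int_0^\infty\frac{r^{(s-1)/2}}{r+4^j}\,dr\\
&\le C_T\|a_0\|_{B^s_Y}\|m_0\|_{B^{s-1}} .
\end{aligned}
$$

Since $w-z=\mathcal A\int_0^t(v-z)\,d\tau$, this proves (3.4).

For two densities, the Neumann series gives

$$\|a_0v_\lambda-a_0'v_\lambda'\|_{L^p_{\rm ul}}\lesssim\|a_0-a_0'\|_\infty\|R_\lambda m_0\|_{L^p_{\rm ul}}.$$

The same computation then proves the Lipschitz dependence.

*Uniqueness.* For zero data, $V=\int_0^tv\,d\tau$ belongs to $W^{1,1}(0,T;W^{1,\infty})$ and solves $\rho_0\partial_tV=\mathcal AV$. Test this equation with $\psi^2V$, where $\psi=e^{-\sqrt{1+|x|^2}}$. The Lamé form is nonnegative on $\psi V$, and $|\nabla\psi|\le\psi$. Hence

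$$\frac d{dt}\int\rho_0\psi^2|V|^2\le C\int\psi^2|V|^2,$$

and $V=0$ by Gronwall's lemma. ∎

## 4. Local theory

Let $\mathcal Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathcal P=I-\mathcal Q$. These operators are bounded on $BMO^{-1}$, because Riesz transforms are bounded on $BMO$. The kernel of $L\mathcal Q\operatorname{div}$ is $O((1+|x|)^{-d-1})$, so this operator maps $B^{s-1}_Y$ to $Y$. Define

$$\Sigma=\mathbb S(\rho,\nabla u)-(P(\rho)-P(1))I,\qquad \mathbb M(E)=E\otimes E-\tfrac12|E|^2I,$$

$$\mathbb T=\Sigma-\rho u\otimes u+\mathbb M(E).$$

For curl-free $E$ we have $\operatorname{div}\mathbb M(E)=E\operatorname{div}E$. Also, $BMO^{-1}$ contains no nonzero harmonic function. So every solution satisfies

$$\partial_tE=-\mathcal Qm,\qquad \partial_tm=E+\operatorname{div}\mathbb T,\qquad HE=\nabla\Delta^{-1}Ha .\tag{4.1}$$

We measure the state at time $t$ by

$$W=(LE,L\mathcal Qm,L\mathcal Pm),\qquad h_Y=\|Ha\|_{B^s_Y}+\|Hm\|_{B^{s-1}_Y},\qquad n_Y=\|W\|_Y+h_Y .$$

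The operator $H$ maps $B^{s-1}$ into $\operatorname{div}L^\infty$, and $L$ maps $BMO^{-1}$ into $L^\infty$. Therefore

$$n_Y\approx\|E\|_{B^{s+1}_Y}+\|m\|_{B^{s-1}_Y}+\|L\mathcal Qm\|_Y,\qquad n\lesssim\|(E,m)\|_{\mathcal D_p}\approx\|W\|_{BMO^{-1}}+h .\tag{4.2}$$

### 4.1. Lagrangian form

Let $v\in\mathcal E(0,T)$ be small. Put

$$\eta=\int_0^tv\,d\tau,\qquad X=\mathrm{id}+\eta,\qquad u=v\circ X^{-1},\qquad b=\rho_0/J-1 .$$

By mollification, the weak formulations of the evolution equations, including their initial data, extend to compactly supported test functions $\varphi\in C_tC^1_x$ with $\partial_t\varphi\in L^2_{t,x}$. This class is invariant under $\varphi\mapsto\varphi\circ X^{\pm1}$.

Changing variables shows that the mass equation is equivalent to $\rho=X_\#\rho_0$, that is, $a=b\circ X^{-1}$. The momentum equation is then equivalent to (3.3) with

$$f=\operatorname{div}\big(F_1\nabla v+F_2\big)+\rho_0\,E\circ X,\tag{4.3}$$

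where

$$F_1\nabla v=J\,\mathbb S(1+b,\nabla v\,A)A^T-\mathbb S(1,\nabla v),\qquad F_2=-(P(1+b)-P(1))JA^T .$$

The coefficients $F_1,F_2$ are smooth functions of $(a_0,\nabla\eta)$ which vanish at the origin. The Eulerian momentum is $m=X_\#w$.

### 4.2. The fixed point

**Proposition 4.1.** *There are $T_0,\varepsilon_1>0$ such that every datum in $\mathcal D_p$ with $n(0)\le\varepsilon_1$ has a solution on $[0,T_0]$. It depends continuously on the datum, in the sense of Theorem 1. Any solution with the same datum agrees with it near $t=0$. If $n_Y(0)<\infty$, then $(E,m)\in C([0,T_0];B^{s+1}_Y\times B^{s-1}_Y)$ and*

$$\sup_{[0,T_0]}n_Y+\|u\|_{\mathcal E_Y(0,T_0)}\lesssim n_Y(0).\tag{4.4}$$

*Proof.* Since $L\mathcal Q$ is not bounded on $L^\infty$, we treat $LE$ as a separate unknown $e$.

*Step 1: the map.* Consider pairs $(v,e)$, where $v\in\mathcal E(0,T)$ and $e\in C([0,T];L^\infty)$ is curl-free with spectrum in $\operatorname{supp}\chi$. Put

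$$[v,e]_Y=\|v\|_{\mathcal E_Y}+\|e\|_{L^\infty Y}.$$

We work in the ball $[v,e]\le\beta$, where $\beta$ is small, and assume $T\le\beta$ and $n(0)\le\beta$.

Given $(v,e)$, define $X,u,b,a$ as in §4.1 and set $E=\nabla\Delta^{-1}Ha+e$. These determine $f$ and $\mathbb T$. Let $\tilde v$ be the solution of (3.3) with source $f$, and let

$$\tilde e(t)=\cos t\;LE_0-\sin t\;L\mathcal Qm_0-\int_0^t\sin(t-\tau)\,L\mathcal Q\operatorname{div}\mathbb T\,d\tau .\tag{4.5}$$

We seek a fixed point of $\Phi(v,e)=(\tilde v,\tilde e)$. It is useful to write

$$\mathbb T=X_\#\Theta+\mathbb M(E),\qquad \Theta=J\,\mathbb S(1+b,\nabla v\,A)-J(P(1+b)-P(1))I-\rho_0v\otimes v .$$

*Step 2: bounds.* Put $N_Y=n_Y(0)+[v,e]_Y$. Lemmas 2.1 and 2.2 give

$$\|(\eta,E)\|_{L^\infty B^{s+1}_Y}+\|(a,b)\|_{L^\infty B^s_Y}+\|(\Theta,\mathbb T)\|_{L^1B^s_Y}\lesssim N_Y,$$

$$\|f\|_{L^1B^{s-1}_Y}\lesssim(\beta+T)N_Y .$$

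By (3.2), (3.4) and $|\sin(t-\tau)|\le T$,

$$[\tilde v,\tilde e]_Y\le Cn_Y(0)+C\beta[v,e]_Y.\tag{4.6}$$

*Step 3: contraction.* Take a second pair $(v',e')$ in the ball, and let $D=[v-v',e-e']$. By (2.4) with $g=\rho_0$, we have $\|a-a'\|_{B^{s-1}}\lesssim D$. Hence $\|E-E'\|_\infty\lesssim D$. Since $\nabla E$ is bounded, also $\|E\circ X-E'\circ X'\|_\infty\lesssim D$. Lemma 2.1 now gives

$$\|f-f'\|_{L^1B^{s-1}}\lesssim(\beta+T)D,\qquad \|\Theta-\Theta'\|_{L^1B^s}\lesssim D .$$

By (2.4) again, $\|\mathbb T-\mathbb T'\|_{L^1B^{s-1}}\lesssim D$. Thus $\Phi$ has Lipschitz constant at most $C\beta$.

Fix $\beta$ with $C\beta\le1/2$, put $T_0=\beta$, and take $\varepsilon_1\ll\beta$. For each $T\le T_0$, the map $\Phi$ has a unique fixed point in the ball. Applying (4.6) to the Picard iterates and using Fatou's lemma gives $[v,e]_Y\lesssim n_Y(0)$.

*Step 4: the Poisson equation.* At the fixed point, the mass and momentum equations hold by §4.1. Let

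$$\zeta=a-\operatorname{div}E=La-\operatorname{div}e.$$

The momentum equation and (4.5) read

$$\partial_tm=E+\operatorname{div}\mathbb T+\zeta E,\qquad \partial_t^2e=-e-L\mathcal Q\operatorname{div}\mathbb T.$$

Therefore

$$\partial_t^2\zeta=-L\operatorname{div}E+\operatorname{div}e-L\operatorname{div}(\zeta E)=L\zeta-\zeta-L\operatorname{div}(\zeta E).$$

This is a linear ordinary differential equation in $L^\infty$, with $\zeta(0)=\partial_t\zeta(0)=0$. Hence $\zeta=0$.

*Step 5: regularity.* By Lemma 2.2, $a=b\circ X^{-1}$ is continuous in $B^s_Y$, and $m=X_\#w$ is continuous in $B^{s-1}_Y$. Since $\mathbb T\in L^1L^\infty$, formula (4.5) gives $E\in C_tBMO^{-1}$. The equation $\partial_tm=E+\operatorname{div}\mathbb T$ then gives $m\in C_tBMO^{-1}$.

So we have a solution, with $LE=e$ and $L\mathcal Qm=-\partial_te$. Estimate (4.4) follows from Step 2, (3.3), (4.2) and (4.5).

*Step 6: uniqueness and continuity.* Take any solution with the given datum. By Lemma 2.3, the pair $(u\circ X,LE)$ lies in the ball on a short time interval. By (4.1), §4.1 and the uniqueness in Proposition 3.1, it is a fixed point of $\Phi$ there. This proves uniqueness near $t=0$.

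For fixed $(v,e)$, the value $\Phi(v,e)$ is continuous in the datum, by Proposition 3.1. Since the contraction is uniform, the fixed point is continuous in the datum. Lemma 2.2 transfers this continuity to $(E,m)\in C_t(B^{s+1}\times B^{s-1})$ and $u\in\mathcal E$, hence to $\mathbb T\in L^1L^\infty$.

Finally, (4.1) is a linear ordinary differential equation in $BMO^{-1}$ with source $\operatorname{div}\mathbb T$. This gives continuity in $C_t\mathcal D_p$. ∎

## 5. Damping of high frequencies

We first recall the linear estimate; compare [14, Proposition 2.2].

**Lemma 5.1.** *Let $(b,z)\in C([0,T];B^s_Y\times B^{s-1}_Y)$ have spectrum in $\{|\xi|\ge r_0\}$ and solve*

$$\partial_tb+\operatorname{div}z=g_1,\qquad \partial_tz-\mathcal Az+\nabla b-\nabla\Delta^{-1}b=g_2 .$$

*Then, with norms in $B^s_Y\times B^{s-1}_Y$ and with $C_0,c>0$ independent of $T$,*

$$\|(b,z)(t)\|\le C_0e^{-ct}\|(b,z)(0)\|+C_0\int_0^t\|(g_1,g_2)\|\,d\tau .$$

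*Proof.* The part $\mathcal Pz$ solves a heat equation. The pair $(\nabla b,\mathcal Qz)$ evolves with the symbol

$$M(r)=\begin{pmatrix}0&r^2\\-1-r^{-2}&-\nu r^2\end{pmatrix},\qquad r=|\xi| .$$

By the dyadic multiplier bound, it suffices to show $|(r\partial_r)^ke^{tM(r)}|\le C_ke^{-ct}$ for $r\ge r_0/2$.

The trace is $-\nu r^2$ and the determinant is $1+r^2$. On compact intervals of $r$, the spectrum therefore stays in a compact subset of the open left half-plane. Cauchy's formula gives the bound there.

For large $r$, the matrix $r^{-2}M$ is a smooth function of $r^{-2}$, and its limit has the simple eigenvalues $0$ and $-\nu$. So the spectral projections of $M$ are smooth in $r^{-2}$. The eigenvalues are $-r^2\kappa(r^{-2})$ and $-(1+r^{-2})/\kappa(r^{-2})$, with $\kappa$ smooth and $\kappa(0)=\nu$. The bound follows. ∎

**Proposition 5.2.** *There are $T\ge1$ and $\varepsilon_2>0$ with the following property. If a datum in $\mathcal D_p$ has $n(0)\le\varepsilon_2$ and $n_Y(0)<\infty$, then the solution exists on $[0,T]$. With $\omega_Y=\sup_{[0,T]}\|\nabla W\|_Y$, it satisfies*

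$$\sup_{[0,T]}n_Y+\|u\|_{\mathcal E_Y(0,T)}\le Cn_Y(0),\tag{5.1}$$

$$\sup_{[0,T]}h_Y+\|u-Lm\|_{\mathcal E_Y(0,T)}\le C\big(h_Y(0)+n(0)\omega_Y\big),\tag{5.2}$$

$$h_Y(T)\le\tfrac14h_Y(0)+Cn(0)\omega_Y.\tag{5.3}$$

*Proof.* Let $T$ be arbitrary for now, and let $n(0)$ be small depending on $T$. Iterating Proposition 4.1 gives existence on $[0,T]$, and (5.1) with a constant $C_T$.

By Lemma 2.3, we may use Lagrangian coordinates on all of $[0,T]$. Let $f$ and $z$ be given by (4.3) and (3.1). Then

$$\|v\|_{\mathcal E_Y}+\|\eta\|_{L^\infty B^{s+1}_Y}+\|b\|_{L^\infty B^s_Y}+\|f\|_{L^1B^{s-1}_Y}+\|z\|_{L^\infty B^{s-1}_Y}\le C_Tn_Y(0).$$

This holds in particular with $Y=L^p_{\rm ul}$. Define the finite quantity

$$G=\|b\|_{L^\infty B^s_Y}+\|\nabla v\|_{L^1B^s_Y}+\|\nabla Lz\|_{L^\infty Y}+\omega_Y .$$

It controls $a_0$, $a$, $\nabla\eta$ and $\nabla E$ in $L^\infty B^s_Y$. We write $\mathcal O$ for any term whose norm in the indicated space is at most $C_Tn(0)G$.

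*Step 1: linearization.* By (3.4),

$$v-z=\mathcal O\ \text{ in }\mathcal E_Y,\qquad w-z=\mathcal O\ \text{ in }L^\infty B^{s-1}_Y .$$

Since $\partial_tb=-(1+b)\operatorname{tr}(\nabla v\,A)$, it follows that $\partial_tb+\operatorname{div}z=\mathcal O$ in $L^1B^s_Y$.

By Lemma 2.1 and (2.5),

$$f+\nabla b-E=\operatorname{div}(F_1\nabla v+F_2+bI)+a_0\,E\circ X+(E\circ X-E)=\mathcal O\quad\text{in }L^1B^{s-1}_Y .$$

By (2.4),

$$a-b=X_\#(Jb)-Jb+(J-1)b=\mathcal O\quad\text{in }L^\infty B^{s-1}_Y .$$

Hence $Hf=-\nabla Hb+\nabla\Delta^{-1}Hb+\mathcal O$ in $L^1B^{s-1}_Y$. Lemma 5.1, applied to $(Hb,Hz)$, gives

$$\|Hb(t)\|_{B^s_Y}+\|Hz(t)\|_{B^{s-1}_Y}\le C_0e^{-ct}h_Y(0)+C_Tn(0)G.\tag{5.4}$$

Then (3.2) gives $\|Hz\|_{\mathcal E_Y}\le C_T(h_Y(0)+n(0)G)$.

*Step 2: return to Eulerian coordinates.* Apply (2.6) to $Lb$ and $Lz$, and note that

$$\|(J^{-1}-1)Lz\|_Y\lesssim\|\nabla\eta\|_Y\|Lz\|_\infty\le C_Tn(0)G.$$

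We obtain

$$
\begin{aligned}
a&=Lb+(Hb)\circ X^{-1}+\mathcal O&&\text{in }L^\infty B^s_Y,\\
m&=Lz+X_\#Hz+\mathcal O&&\text{in }L^\infty B^{s-1}_Y,\\
u&=Lz+(Hz)\circ X^{-1}+\mathcal O&&\text{in }\mathcal E_Y .
\end{aligned}
$$

Apply $H$ to the first two lines, and use $HL=LH$ and (5.4). This gives

$$h_Y(t)\le C_1e^{-ct}h_Y(0)+C_Tn(0)G.\tag{5.5}$$

Here $C_1$ is independent of $T$, since the bounds of Lemma 2.2 are uniform.

Now apply $L$ to the same two lines, and use $L^2=L-LH$. Together with the third line, this gives

$$\|(La-Lb,\,Lm-Lz)\|_{L^\infty Y}+\|u-Lm\|_{\mathcal E_Y}\le C_T\big(h_Y(0)+n(0)G\big).\tag{5.6}$$

*Step 3: absorption.* We have $\|La\|_Y+\|\nabla Lm\|_Y\lesssim\omega_Y$. So Step 1 and (5.6) yield

$$G\le C_T\big(h_Y(0)+\omega_Y+n(0)G\big).$$

Fix $T\geq1$ with $C_1e^{-cT}\le1/8$, and then take $\varepsilon_2$ small. We get $G\lesssim h_Y(0)+\omega_Y$. Inserting this in (5.5) and (5.6) proves (5.2) and (5.3). ∎

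## 6. Low frequencies

For functions on $\mathbb R_+\times\mathbb R^d$, define

$$\mathcal C(g)=\sup_{x\in\mathbb R^d,\ R\ge1}R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|g|,$$

$$\|V\|_{\mathcal X}=\sup_{t\geq0}\Big((1+t)^{1/2}\|V(t)\|_\infty+(1+t)\|\nabla V(t)\|_\infty\Big)+\mathcal C(|V|^2)^{1/2},$$

$$\|F\|_{\mathcal F}=\sup_{t\geq0}\int_t^{t+1}\Big((1+\tau)\|F\|_\infty+(1+\tau)^{3/2}\|\nabla F\|_\infty\Big)d\tau+\mathcal C(F).$$

On a finite time interval we use the same norms after extension by zero.

**Lemma 6.1.** *Let $\lambda(\xi)=-c_0|\xi|^2+i\gamma(\xi)$, where $c_0>0$ and $\gamma$ is real, even and smooth near $\operatorname{supp}\chi$. Let $\pi$ be smooth and supported in $\operatorname{supp}\chi$, and put $S(t)=\pi(D)e^{t\lambda(D)}$. Let $\mathcal R$ be $\partial_l$ or $\partial_l\partial_i\partial_j\Delta^{-1}$. Then*

$$V(t)=\mathcal RS(t)F_0+\int_0^t\mathcal RS(t-\tau)F(\tau)\,d\tau\tag{6.1}$$

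*satisfies*

$$\|V\|_{\mathcal X}+\sup_t\|V(t)\|_{BMO^{-1}}\lesssim\|F_0\|_{BMO}+\|F\|_{\mathcal F}.$$

*Proof.* *Kernels.* Put $\ell=\sqrt{1+t}$. Since $\nabla\lambda(0)=0$, the gradient of $\xi\mapsto t\lambda(\xi/\ell)$ is $O(|\xi|)$, and its higher derivatives are $O(1)$, uniformly in $t$. So the functions $\pi(\xi/\ell)e^{t\lambda(\xi/\ell)}$ form a bounded subset of the Schwartz class. Consequently:

- the kernel of $S(t)$ is $O\big(\ell(\ell+|x|)^{-d-1}\big)$;
- for $k=0,1$, the kernel of $\nabla^k\mathcal RS(t)$ is $O\big((\ell+|x|)^{-d-1-k}\big)$ and has integral zero.

*The term with $F_0$.* We use the standard inequality

$$\int\frac{|F_0(y)-(F_0)_{B(x,R)}|}{(R+|x-y|)^{d+1}}\,dy\lesssim R^{-1}\|F_0\|_{BMO},\tag{6.2}$$

where $(F_0)_B$ is the mean over $B$. With $R=\ell$, it gives the pointwise bounds.

For the Carleson bound on $B=B(x,R)$, split $F_0-(F_0)_B$ into its restrictions to $2B$ and to the complement. The first piece has squared $L^2$ norm $O(R^d\|F_0\|^2_{BMO})$, and Plancherel's theorem gives

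$$\int_0^\infty\|\mathcal RS(t)g\|_2^2\,dt\lesssim\|g\|_2^2.$$

By (6.2), the second piece contributes $O(R^{-1}\|F_0\|_{BMO})$ pointwise on $B$. Both contributions are as required.

*The term with $F$: pointwise bounds.* Covering space by balls of radius $R\ge1$ gives

$$\int_0^{R^2}\!\!\int\frac{|F(\tau,y)|}{(R+|x-y|)^{d+1}}\,dy\,d\tau\lesssim R^{-1}\mathcal C(F).\tag{6.3}$$

By (6.3) with $R=\ell$, the times $\tau\le t/2$ contribute $O(\ell^{-1-k}\|F\|_{\mathcal F})$ to $\nabla^kV$. The remaining times contribute at most

$$C\int_{t/2}^t(1+t-\tau)^{-1/2}\|\nabla^kF(\tau)\|_\infty\,d\tau\lesssim\ell^{-1-k}\|F\|_{\mathcal F}.$$

The same splitting shows that

$$\Big\|\int_0^tS(t-\tau)F'(\tau)\,d\tau\Big\|_\infty\lesssim\|F\|_{\mathcal F}\qquad\text{whenever }|F'|\le|F|.\tag{6.4}$$

*The term with $F$: Carleson bound.* Let $F'=F\mathbf 1_{(0,R^2)\times2B}$. By (6.3), the contribution of $F-F'$ is $O(R^{-1}\|F\|_{\mathcal F})$ on $(0,R^2)\times B$.

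The function $\zeta=\int_0^tS(t-\tau)F'\,d\tau$ solves $\partial_t\zeta=\lambda(D)\zeta+\pi(D)F'$. The operator $i\gamma(D)$ is skew-adjoint. So the energy identity and (6.4) give

$$\|\mathcal R\zeta\|^2_{L^2_{t,x}}\lesssim\|\nabla\zeta\|^2_{L^2_{t,x}}\lesssim\|F'\|_{L^1_{t,x}}\|\zeta\|_{L^\infty_{t,x}}\lesssim R^d\|F\|^2_{\mathcal F}.$$

*The $BMO^{-1}$ bound.* The operators $S(t)$ are uniformly bounded on $BMO$, and $\mathcal R$ maps $BMO$ to $BMO^{-1}$. Together with (6.4), this finishes the proof. ∎

### The equation for $W$

Let $\mathcal N=\mathbb T-\mathbb S(1,\nabla m)+aI$. Since $\nabla a=\Delta E$, (4.1) becomes

$$\partial_tE=-\mathcal Qm,\qquad \partial_tm=\mathcal Am+(1-\Delta)E+\operatorname{div}\mathcal N .$$

Split $\mathcal N=\mathcal N_0+\mathcal N_1$, where $\mathcal N_0=\mathbb M(LE)-Lm\otimes Lm$ and

$$
\begin{aligned}
\mathcal N_1={}&\big(\mathbb M(E)-\mathbb M(LE)\big)-\big(u\otimes u-Lm\otimes Lm\big)-a\,u\otimes u\\
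&-\big(P(\rho)-P(1)-a\big)I+\big(\mathbb S(\rho,\nabla u)-\mathbb S(1,\nabla u)\big)-\mathbb S(1,\nabla(au)).
\end{aligned}\tag{6.5}
$$

Put $\tilde L=\chi(D/2)$ and

$$F=\mathcal N_0+\tilde L\mathcal N_1,$$

so that $L\mathcal N=LF$. Then $L\mathcal Pm$ solves the heat equation with diffusivity $\mu$ and source $L\mathcal P\operatorname{div}F$. The pair $(LE,L\mathcal Qm)$ has source $(0,L\mathcal Q\operatorname{div}F)$ and symbol

$$\begin{pmatrix}0&-1\\1+|\xi|^2&-\nu|\xi|^2\end{pmatrix},\qquad\text{with eigenvalues}\quad-\frac\nu2|\xi|^2\pm i\sqrt{1+|\xi|^2-\frac{\nu^2}4|\xi|^4}.$$

By the choice of $r_0$, the eigenvalues are distinct near $\operatorname{supp}\chi$. They and their spectral projections are therefore smooth there.

Since $W$ is bounded and has compact spectrum, Duhamel's formula applies. Write $(E_0,m_0)$ as the divergence of a $BMO$ tensor. Then each component of $W$ is a finite sum of terms of the form (6.1). On any interval $[0,t_*]$ of existence, Lemma 6.1 gives

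$$\|W\|_{\mathcal X}+\sup_{t\le t_*}\|W(t)\|_{BMO^{-1}}\lesssim\varepsilon+\|F\|_{\mathcal F}.\tag{6.6}$$

## 7. Proofs of Theorems 1 and 2

Fix $T$ as in Proposition 5.2. Put

$$I_k=[kT,(k+1)T],\qquad n_k=n(kT),\qquad h_{Y,k}=h_Y(kT),\qquad \omega_{Y,k}=\sup_{I_k}\|\nabla W\|_Y.$$

Suppose $n_k\le\varepsilon_2$, so that Proposition 5.2 applies on $I_k$. Every term of (6.5) contains a factor $a$, $HE$ or $u-Lm$. Estimate that factor in $Y$, using (5.2) and $\|a\|_Y\lesssim\|\nabla W\|_Y+h_Y$. Estimate the other factors in $L^\infty_x$, using (5.1). The derivative in the last term is absorbed by $\tilde L$. For every interval $I\subset I_k$, we obtain

$$\int_I\|\tilde L\mathcal N_1\|_Y\,dt\lesssim n_k\Big(\sup_I\|\nabla W\|_Y+h_{Y,k}+n_k\omega_{Y,k}\Big).\tag{7.1}$$

### Proof of Theorem 1

Take $Y=L^p_{\rm ul}$. On an interval $[0,t_*]$ of existence, define

$$\Lambda=\Lambda(t_*)=\|W\|_{\mathcal X}+\sup_{t\le t_*}(1+t)h(t).$$

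This is a continuous function of $t_*$, and $\Lambda(0)\lesssim\varepsilon$.

Suppose $\Lambda$ is below a small fixed constant. For $kT\le t_*$ we have $n_k\lesssim\Lambda(1+k)^{-1/2}$, so $n_k\le\varepsilon_2$. Hence the solution exists on $I_k$, and $\omega_k\lesssim n_k$ by (5.1).

By (5.3),

$$(2+k)h_{k+1}\le\tfrac12(1+k)h_k+C\Lambda^2 .$$

Iterating this inequality and using (5.2), we get

$$\sup_{I_k}h+\|u-Lm\|_{\mathcal E(I_k)}\lesssim\frac{\varepsilon+\Lambda^2}{1+k}\qquad(kT\le t_*).\tag{7.2}$$

The definitions give $\|\mathcal N_0\|_{\mathcal F}\lesssim\|W\|^2_{\mathcal X}$. By (7.1) and Bernstein's inequality,

$$\int_{I_k\cap[0,t_*]}\|\tilde L\mathcal N_1\|_{W^{1,\infty}}\,dt\lesssim\Lambda^2(1+k)^{-3/2}.$$

The right side is summable in $k$, so it also controls $\mathcal C(\tilde L\mathcal N_1)$. Thus $\|F\|_{\mathcal F}\lesssim\Lambda^2$. With (6.6) and (7.2), we conclude that

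$$\Lambda\le C(\varepsilon+\Lambda^2).$$

For small $\varepsilon_0$, continuity gives $\Lambda\le2C\varepsilon$ as long as the solution exists. Proposition 5.2 then applies at every step, and the solution is global.

Estimate (1.2) follows from (4.2), (6.6) and (7.2). Estimate (1.3) follows from (7.2) and the bound on $\|W\|_{\mathcal X}$.

Finally, $n(t)\le\varepsilon_1$ for all $t$. Given another solution with the same datum, the set of times up to which the two agree is closed by continuity and open by Proposition 4.1. This proves uniqueness. Continuous dependence on a bounded time interval follows from finitely many applications of Proposition 4.1. ∎

### Proof of Theorem 2

Take $Y=L^p$. Since $s<1$, we have $n_Y(0)\lesssim\mathcal I$. By (5.1), $n_Y$ stays finite. Fix $K\geq1$, work on $[0,KT]$, and put

$$\Psi_k=\int_{I_k}\|F\|_{\dot B^s_{p,1}}dt,\qquad \Psi=\sum_{k<K}\Psi_k,\qquad \Omega=\sum_{k<K}\frac{\omega_{Y,k}}{\sqrt{1+k}},$$

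$$Z=\sum_{j\in\mathbb Z}\Big(2^{j(s-1)}\|\dot\Delta_jW\|_{L^\infty L^p}+2^{j(s+1)}\|\dot\Delta_jW\|_{L^1L^p}\Big).$$

The quantity $\Psi$ is finite, because $F\in L^1(0,KT;L^p)$ has compact spectrum.

*Linear estimates.* The symbols in Section 6 satisfy $|\partial_\xi^\alpha e^{t\lambda(\xi)}|\lesssim|\xi|^{-|\alpha|}e^{-ct|\xi|^2}$ on $\operatorname{supp}\chi$. Hence

$$\|\dot\Delta_jW(t)\|_p\lesssim e^{-c4^jt}\|\dot\Delta_j(E_0,m_0)\|_p+\int_0^te^{-c4^j(t-\tau)}2^j\|\dot\Delta_jF\|_p\,d\tau,$$

and $\dot\Delta_jW=0$ for $j\ge2$. This gives $Z\lesssim\mathcal I+\Psi$.

Since $\sup_{j\le1}2^{j(2-s)}e^{-c4^jt}\lesssim(1+t)^{s/2-1}$, it also gives

$$\omega_{Y,k}\lesssim(1+k)^{s/2-1}\mathcal I+\sum_{i\le k}(1+k-i)^{s/2-1}\Psi_i .$$

The series $\sum_k(1+k)^{(s-3)/2}$ converges because $s<1$. Therefore

$$Z+\Omega\lesssim\mathcal I+\Psi.\tag{7.3}$$

*Nonlinear estimates.* The proof of Theorem 1 gives $n_k\lesssim\varepsilon(1+k)^{-1/2}$. Summing (5.3) and then (5.2), we obtain

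$$\sum_{k<K}\Big(\sup_{I_k}h_Y+\|u-Lm\|_{\mathcal E_Y(I_k)}\Big)\lesssim\mathcal I+\varepsilon\Omega.\tag{7.4}$$

By (7.1), the contribution of $\tilde L\mathcal N_1$ to $\Psi$ is $O(\varepsilon(\mathcal I+\Omega))$.

For $\mathcal N_0$, the usual product estimate in $\dot B^s_{p,1}\cap L^\infty$ [1, Chapter 2] gives

$$\|\mathcal N_0\|_{\dot B^s_{p,1}}\lesssim\|W\|_\infty\|W\|_{\dot B^s_{p,1}}\lesssim\varepsilon t^{-1/2}\|W\|_{\dot B^s_{p,1}} .$$

Splitting the time integral at $t=4^{-j}$,

$$\int t^{-1/2}\|\dot\Delta_jW\|_p\,dt\le2^{1-j}\|\dot\Delta_jW\|_{L^\infty L^p}+2^j\|\dot\Delta_jW\|_{L^1L^p}.$$

So $\mathcal N_0$ contributes $O(\varepsilon Z)$ to $\Psi$.

*Conclusion.* By (7.3), we have $\Psi\lesssim\varepsilon(\mathcal I+\Psi)$. For small $\varepsilon_0$, it follows that $\Psi+Z+\Omega\lesssim\mathcal I$, uniformly in $K$.

Now write $a=\operatorname{div}LE+Ha$, $m=Lm+Hm$ and $u=Lm+(u-Lm)$. The bound on $Z$ and (7.4) give (1.4). Continuity in time follows from Proposition 4.1 at high frequencies. At low frequencies it follows from $Z<\infty$ by dominated convergence. ∎

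## 8. Proof of Theorem 3

Let $g(x_1)$ be a real trigonometric polynomial, let $\alpha>0$, and let $K,N$ be positive integers. Put $N_k=4^kN$ and

$$V(t,x_2)=\sum_{k=1}^KN_ke^{-\mu N_k^2t}\cos(N_kx_2).$$

Let $\theta(t,x_1,x_2)$ be the smooth periodic solution of the linear equation

$$\partial_t\theta+\alpha V\partial_1\theta=\mu\Delta\theta,\qquad \theta(0)=\alpha V(0)g .$$

Then $\rho=1$, $E=0$, $u=m=(\alpha V,0,\theta,0,\dots,0)$ is an exact global solution of (1.1). For $N$ large depending on $g$, and every $1\le r\le\infty$,

$$\|m(0)\|_{\dot B^{-1}_{\infty,r}}\le C\alpha K^{1/r}(1+\|g\|_\infty).\tag{8.1}$$

Let $g_t=e^{\mu t\partial_1^2}g$ and $\vartheta=\theta-\alpha Vg_t$. Then

$$\vartheta(t)=-\int_0^te^{\mu(t-\tau)\Delta}\big(\alpha^2V^2\partial_1g_\tau+\alpha V\partial_1\vartheta\big)\,d\tau .$$

The function $\vartheta$ has only the finitely many $x_1$-frequencies of $g$. So $\|\partial_1\vartheta\|_\infty\le C_g\|\vartheta\|_\infty$. Also,

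$$\int_0^\infty\|V\|_\infty\,dt\le \frac CN,\qquad \int_0^\infty\|V\|_\infty^2\,dt\le \frac{K^2}{2\mu}.$$

By Gronwall's lemma, $\vartheta$ is bounded uniformly in $N$. The second term in its integral equation is therefore $O(1/N)$.

Denote the mean in $x_2$ by a bar. We have $\overline V=0$ and $\overline{V^2}=\frac12\sum_kN_k^2e^{-2\mu N_k^2t}$. Hence, for fixed $t>0$,

$$\overline\theta(t)\longrightarrow-\frac{\alpha^2K}{4\mu}\,\partial_1g_t\qquad\text{as }N\to\infty.\tag{8.2}$$

The convergence takes place in a fixed finite-dimensional space of trigonometric polynomials with zero mean. Taking the mean in $x_2$ does not increase any of the Besov norms in the statement.

*Part 1.* Take $K=1$ and $g=\sum_{l=1}^Ml^{-1}\sin(lx_1)$. These sums are bounded uniformly in $M$, whereas

$$\|g'\|_{B^{-1}_{\infty,1}}\ge\sum_{j\geq0}2^{-j}(\Delta_jg')(0)\gtrsim\sum_{l\le M}\frac1l.$$

Choose $\alpha$, independently of $M$, so that the right side of (8.1) is at most $\delta$. Then choose $M$ large, then $t<\delta$ small, and finally $N$ large. The conclusion follows from (8.2).

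*Part 2.* Take $g=\sin x_1$, $t=1$ and $\alpha=K^{-\beta}$ with $1/r<\beta<1/2$. As $K\to\infty$, we have $\alpha K^{1/r}\to0$ and $\alpha^2K\to\infty$. For large $K$ and then large $N$, (8.1) and (8.2) give

$$\|m(0)\|_{\dot B^{-1}_{\infty,r}}\le\delta/2,\qquad \|m(1)\|_{\dot B^{-1}_{\infty,\infty}}\ge1/\delta.$$

The rescaled field $2^{-j}u(4^{-j}t,2^{-j}x)$ is again a solution with $\rho=1$ and $E=0$. This rescaling preserves both homogeneous norms. For large $j$, it makes $\|m(0)\|_\infty\le\delta/2$. ∎
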